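# Weird continua, uniform algebras, and the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen used ♦ to construct a hereditarily separable, hereditarily Lindelöf continuum that has no totally disconnected perfect subset and fails the complex Stone–Weierstrass property. We obtain a stronger conclusion from a strictly weaker hypothesis, and also in Cohen models with arbitrarily large continuum. Without the two hereditary properties, the construction works in ZFC. We also show that CH alone does not suffice for their theorem, answering their question.

## 1. Introduction

All spaces are Hausdorff, and perfect sets are nonempty. HS and HL mean hereditarily separable and hereditarily Lindelöf. A compact space is *weird* if it is not scattered and has no totally disconnected perfect subset. In particular, a weird space contains neither a Cantor set nor $\beta\mathbb N$. A compact $X$ has the *complex Stone–Weierstrass property* (CSWP) if every unital point-separating subalgebra of $C(X)=C(X,\mathbb C)$ is dense.

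**Previous results.** Scattered compacta have the CSWP [R2]. Compacta containing a Cantor set [R1] or $\beta\mathbb N$ [HS] do not. Fedorchuk [F] constructed a weird space under CH. Hart and Kunen [HK1] proved that ♦ gives a weird HS and HL space failing the CSWP, and that under PFA no weird space is HL. In [HK2] they obtained a first countable weird space from CH, and asked whether CH can replace ♦ in the construction of a weird HS and HL space. In Kunen's list of known failures of the CSWP [K, §4], those containing neither a Cantor set nor $\beta\mathbb N$ all require ♦ or CH. I know of no earlier ZFC example of this kind, and of no earlier weird space in ZFC.

**New results.** Consider the following principle, an instance of $\diamondsuit(\mathfrak d)$ from [MHD].

> **(D)** There are functions $D_\delta:\delta\to[\delta]^{<\omega}$, for $\delta<\omega_1$, such that for every $\varphi:\omega_1\to[\omega_1]^{<\omega}$ there are stationarily many $\delta$ with $\varphi(\xi)\subseteq D_\delta(\xi)$ for all but finitely many $\xi<\delta$.

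The hypothesis CH + (D) is strictly weaker than ♦; see §3.5.

**Theorem A.** *In ZFC there are a nondegenerate separable continuum $X$ of weight at most $\mathfrak c$ and a uniform algebra $\mathcal A$ on $X$ such that*

$(*)$ *every non-scattered closed subset of $X$ contains a nondegenerate continuum $K$ for which $\mathcal A|K$ is not dense in $C(K)$.*

*Thus $X$ is weird, and a closed subspace of $X$ has the CSWP if and only if it is scattered. Moreover, $X$ can be taken to be*

1. *first countable, if $2^{\aleph_0}<2^{\aleph_1}$;*
2. *HS and HL, if CH and (D) hold;*
3. *HS and HL, after adding $\kappa$ Cohen reals to any model, where $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$.*

**Theorem B.** *If ZFC is consistent, then so is ZFC + CH + "no weird space is HL".*

Part (2) improves both the hypothesis and the conclusion of the main theorem of [HK1]. Part (3) and Theorem B show that CH is neither necessary nor sufficient for that theorem.

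The construction resolves many points at once, in the manner of Fedorchuk. The use of circle fibres and $H^\infty$ comes from [HK1]. The use of weak diamond, and of the poset of subcontinua, comes from [HK2]. The forcing for Theorem B uses Shelah's method of promises, in a form modelled on Eisworth–Nyikos [EN].

## 2. A family of continua

### 2.1. Oscillating holomorphic functions

Let $\mathbb T$ be the unit circle. A *schedule* is a sequence $a$ of nonnegative reals with $a_n\to0$ and $\sum a_n=\infty$. Put $\theta_k=\sum_{n\le k}a_n$.

Let $J_n\subseteq\omega$ be nonempty finite sets with $\min J_n\to\infty$. Say that $a$ *sweeps* $(J_n)$ if, for every nonempty open arc $I$, infinitely many $n$ satisfy $\{e^{i\theta_k}:k\in J_n\}\subseteq I$. It sweeps an infinite set if it sweeps the sequence of its singletons. Every schedule sweeps every cofinite set. If $a$ sweeps $(J_n)$, it sweeps every set meeting almost all $J_n$.

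**Lemma 1.** *Any countably many such sequences are swept by one schedule. A Cohen real over a model yields a schedule sweeping all infinite subsets of $\omega$ in that model.*

*Proof.* Consider pairs consisting of a finite sequence of nonnegative rationals and a rational $\varepsilon>0$. Extend a pair by appending terms at most $\varepsilon$ and decreasing $\varepsilon$. It is dense to make $\varepsilon$ small and the sum large. Given $I$ and $(J_n)$, we can append small terms until the phase lies in $I$, choose $J_n$ beyond the current length, and append zeros through $\max J_n$. Meeting these dense sets proves the first assertion. The poset is countable and atomless, which gives the second. ∎

For $0<|z|\le1$ define the *scale* $k(z)$ by $4^{-k(z)-1}<|z|\le4^{-k(z)}$.

**Lemma 2.** *For every schedule $a$ there is a holomorphic $B_a$ on $\{\operatorname{Re}z>0\}$ with $|B_a|\le1$ and*
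$$B_a(z)-e^{i\theta_{k(z)}}\longrightarrow0\qquad(z\to0).$$

*Proof.* Put
$$\zeta=e^{-i\pi/4}\sqrt z,\qquad \Phi(z)=\sum_n\frac{a_n}{1+2^n\zeta},\qquad B_a=e^{i\Phi}.$$
We have $\operatorname{Re}\zeta>0>\operatorname{Im}\zeta$, and so $|1+2^n\zeta|\ge\max(1,2^n|\zeta|)$. The series converges locally uniformly, and $\operatorname{Im}\Phi\ge0$. For $k=k(z)$, treating $n\le k$ and $n>k$ separately gives
$$|\Phi(z)-\theta_k|\le2\sum_na_n2^{-|n-k|}.$$
The right side tends to $0$ as $k\to\infty$. ∎

### 2.2. The spaces

Write $\ell(s)$ for the length of a sequence, and put $s{\restriction}\alpha=s$ if $\ell(s)\le\alpha$. For each $\alpha<\omega_1$ fix weights $w_\alpha(\xi)>0$, $\xi<\alpha$, with sum at most $1/2$.

The data for the construction are:

- a set $\Lambda\subseteq\mathbb T^{<\omega_1}$ that contains $\varnothing$ and is closed under initial segments and one-step extensions;
- a schedule $a^s$ for each $s\in\Lambda$.

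Let $X$ consist of the $x\in\mathbb T^{\le\omega_1}\setminus\Lambda$ whose proper initial segments all lie in $\Lambda$. For $\alpha<\omega_1$, let $L_\alpha$ consist of the $s\in\mathbb T^\alpha$ whose proper initial segments all lie in $\Lambda$. Thus $L_\alpha\subseteq\Lambda\cup X$. For $s\in L_\alpha$, put $[s]=\{x\in X:s\subseteq x\}$, a nonempty set.

By recursion on $\alpha$ define functions on $X$:
$$f_s(x)=\sum_{\xi<\alpha}w_\alpha(\xi)\bigl(1-\overline{s(\xi)}\,h_{s\restriction\xi}(x)\bigr)\qquad(s\in L_\alpha),$$
$$h_s(x)=\begin{cases}x(\alpha),&x\in[s],\\ B_{a^s}(f_s(x)),&x\notin[s]\end{cases}\qquad(s\in L_\alpha\cap\Lambda).$$
Inductively, $|h_s|\le1$ and $|f_s|\le1$. Also $f_s=0$ on $[s]$, and $\operatorname{Re}f_s>0$ elsewhere: consider the first coordinate where $x$ and $s$ differ. So the definition makes sense.

Induction also shows that $f_s(x)$ depends only on $x{\restriction}\ell(s)$, that $h_s(x)$ depends only on $x{\restriction}(\ell(s)+1)$, and that $h_t$ is constant on $[s]$ unless $t\supseteq s$.

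The $h_s$ separate points. Give $X$ the topology they generate, which has weight at most $\mathfrak c$. Let $\mathcal A$ be the closed unital algebra they generate.

**Lemma 3.** *$X$ is compact.*

*Proof.* Take an ultrafilter on $X$, and let $b_s$ be the limit of $h_s$ along it. Define $x(\alpha)=b_{x\restriction\alpha}$ as long as $s=x{\restriction}\alpha\in\Lambda$. At such a stage $\lim f_s=0$, so $|b_s|=1$ by Lemma 2. The recursion produces $x\in X$.

If $s\in\Lambda$ is not an initial segment of $x$, induction on its length gives $\lim f_s=f_s(x)$, which has positive real part. Hence $b_s=h_s(x)$ for these $s$ too, and the ultrafilter converges to $x$. ∎

Let $\pi_\alpha=(h_t)_{\ell(t)<\alpha}$ and $X_\alpha=\pi_\alpha(X)$. Since $\pi_\alpha(x)=\pi_\alpha(y)$ exactly when $x{\restriction}\alpha=y{\restriction}\alpha$, for countable $\alpha$ we identify
$$X_\alpha=L_\alpha\cup\{x\in X:\ell(x)<\alpha\}.$$
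This space is determined by the data below level $\alpha$ and has size at most $\mathfrak c$. It is first countable, because each point $s$ is the zero set of $f_s$.

For $F\subseteq X$ put
$$\operatorname{Sc}(F,s)=\{k(f_s(y)):y\in F\setminus[s]\}.$$

**Lemma 4.** *Let $s\in\Lambda$ and let $F\subseteq X$ be closed.*

(a) *$[s]$ is a nondegenerate continuum.*

(b) *If $h_s(F\cap[s])=\mathbb T$, or if $a^s$ sweeps $\operatorname{Sc}(F,s)$, then $[s]\subseteq F$.*

(c) *$\mathcal A|[s]$ is not dense in $C([s])$.*

*Proof.* (a) The set $\pi_{\ell(s)}([s])$ is a point. The fibres of $\pi_{\alpha+1}([s])\to\pi_\alpha([s])$ are points or circles, and limit stages are inverse limits. So all $\pi_\alpha([s])$, for $\ell(s)\le\alpha\le\omega_1$, are connected. Also $h_s([s])=\mathbb T$.

(b) First, if $a^t$ sweeps $\operatorname{Sc}(F,t)$, then $h_t(F\cap[t])=\mathbb T$. Indeed, for $u\in\mathbb T$, Lemma 2 gives $y_j\in F$ with $f_t(y_j)\to0$ and $h_t(y_j)\to u$. Any cluster point of $(y_j)$ lies in $F\cap[t]$ and has $h_t$-value $u$.

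We may therefore assume $h_s(F\cap[s])=\mathbb T$. We prove $\pi_\alpha([s])\subseteq\pi_\alpha(F)$ for $\ell(s)<\alpha\le\omega_1$. The first case is the assumption, and limit cases follow by compactness.

Suppose the inclusion holds at $\alpha$, and let $x\in[s]$. If $\ell(x)\le\alpha$, then already $x\in F$. Otherwise let $t=x{\restriction}\alpha\in\Lambda$. Since $f_t$ factors through $\pi_\alpha$, we have $f_t(F)\supseteq f_t([s])$. The latter set is connected and contains both $0$ and a nonzero number. Thus $\operatorname{Sc}(F,t)$ is cofinite, so $h_t(F\cap[t])=\mathbb T$. This gives $\pi_{\alpha+1}(x)\in\pi_{\alpha+1}(F)$.

(c) For $u\in\mathbb T$ choose $\sigma(u)\in[s^\frown u]$. We show by induction on $\ell(t)$ that $h_t\circ\sigma\in H^\infty(\mathbb T)$. This function is constant if $t\not\supseteq s$, and is the identity if $t=s$.

If $t\supsetneq s$, then $f_t\circ\sigma\in H^\infty$ by induction, and its real part is positive except at one point at most. Its holomorphic extension to the disc therefore has positive real part. Composing that extension with $B_{a^t}$ gives a bounded holomorphic function with boundary values $h_t\circ\sigma$ almost everywhere.

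Hence $g\circ\sigma\in H^\infty$ for every $g$ in the closure of $\mathcal A|[s]$. But $\overline{h_s}\circ\sigma$ is $u\mapsto\bar u$, which is not in $H^\infty$. ∎

Taking $s=\varnothing$ shows that $X$ is a continuum. It is separable, since by (b) any set with dense image under $h_\varnothing$ is dense. To obtain $(*)$, it suffices to make every non-scattered closed set contain some $[s]$ with $s\in\Lambda$.

## 3. Proof of Theorem A

### 3.1. The ZFC construction and part (1)

A non-scattered closed $F\subseteq X$ maps onto $[0,1]$ by a map depending on countably many coordinates. So there is a least $\alpha(F)<\omega_1$ for which $\pi_{\alpha(F)}(F)$ is uncountable. By minimality, $\pi_{\alpha(F)}(F)\setminus L_{\alpha(F)}$ is countable.

Construct the data level by level. At stage $\alpha$, let $\mathcal P_\alpha$ be the family of separable perfect $P\subseteq X_\alpha$ with $P\setminus L_\alpha$ countable. There are at most $\mathfrak c$ such sets, and each meets $L_\alpha$ in $\mathfrak c$ points. Choose pairwise distinct points
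$$s(P,i)\in P\cap L_\alpha\qquad(P\in\mathcal P_\alpha,\ i<2).$$
Give $s=s(P,i)$ colour $i$ and a schedule sweeping $\{k(f_s(y)):y\in P\setminus\{s\}\}$. This set is infinite because $s$ is not isolated in $P$. Give the other members of $L_\alpha$ arbitrary colours and schedules.

For the ZFC construction put all of $L_\alpha$ into $\Lambda$. Alternatively, given $g\in2^{\omega_1}$, put only the members of colour $g(\alpha)$ into $\Lambda$ at limit stages, and all of $L_\alpha$ at other stages. Call this second space $X^g$.

In either version, let $F$ be closed and non-scattered, and let $\alpha=\alpha(F)$. The uncountable first countable compactum $\pi_\alpha(F)$ is not scattered. It therefore contains a countable dense-in-itself set, whose closure $P$ belongs to $\mathcal P_\alpha$. At least one $s=s(P,i)$ lies in $\Lambda$, and $[s]\subseteq F$ by Lemma 4(b). This proves $(*)$.

Assume $2^{\aleph_0}<2^{\aleph_1}$. We use weak diamond [DS] in the form of [HK2, Theorem 2.2]: for every $\Psi:(2\times\mathbb T)^{<\omega_1}\to2$ there is $g\in2^{\omega_1}$ such that no $z\in(2\times\mathbb T)^{\omega_1}$ satisfies $\Psi(z{\restriction}\alpha)=g(\alpha)$ on a club.

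Make all choices above using a fixed well-order, so that the colouring of $L_\alpha$ depends only on $g{\restriction}\alpha$. Let $\Psi(g{\restriction}\alpha,s)$ be the colour of $s$ when $s\in L_\alpha$, and $0$ otherwise. For the resulting $g$, a point $x\in X^g$ of length $\omega_1$ would give a forbidden $z=(g,x)$. So every $x\in X^g$ has countable length and is the zero set of $f_x$. This proves (1).

### 3.2. A criterion for HS and HL

Suppose every point of $X$ has countable length. Let $F$ be closed, and let $M\prec H(\chi)$ be countable and contain $F$ and the data, where $\chi$ is large. Call $s\in\Lambda\setminus M$ *critical* if $[s]$ meets $F$ and all proper initial segments of $s$ lie in $M$.

**Lemma 5.** *For every critical $s$, the set $\operatorname{Sc}(F\cap M,s)$ is infinite. If $a^s$ sweeps it for every critical $s$, then $F$ is a separable $G_\delta$ set and contains $[s]$ for every critical $s$.*

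*Proof.* Let $x\in F\setminus M$, and let $s$ be its shortest initial segment outside $M$, possibly $x$ itself. Every critical sequence arises this way.

For each finite set $e$ of proper initial segments of $s$ and each rational $\varepsilon>0$, the model $M$ contains a finite $\varepsilon$-net of $F$ for the pseudometric $\max_{t\in e}|h_t(y)-h_t(y')|$. Hence $|f_s|$ takes arbitrarily small values on $F\cap M$. These values are nonzero, since every initial segment of a point of $F\cap M$ belongs to $M$. This proves the first assertion.

If $s=x$, compactness gives $[s]=\{x\}\subseteq\overline{F\cap M}$. Otherwise $s$ is critical, and Lemma 4(b) gives $[s]\subseteq\overline{F\cap M}$. Thus $F\cap M$ is dense in $F$.

The fibre of $\pi=(h_t)_{t\in\Lambda\cap M}$ through $x$ is contained in $[s]$, hence in $F$. Its fibres through points of $F\cap M$ are singletons. So $F=\pi^{-1}(\pi(F))$, and the range of $\pi$ is metrizable. ∎

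If the lemma applies to every closed $F$, then $X$ is perfectly normal, hence HL. It is also HS, being first countable with all closed subsets separable.

### 3.3. Part (2)

Enumerate $H=H(\omega_1)$ in type $\omega_1$, with initial segments $H_\delta$. Regard the functions in (D) as maps $D_\delta:H_\delta\to[H_\delta]^{<\omega}$. We add countably many requirements on each schedule in the construction of $X^g$.

For $s\in L_\alpha$ with $\alpha>0$, write the set of its proper initial segments as an increasing union of finite sets $e_n$. Consider each of the countably many $\delta$ such that $s\notin H_\delta$ and all $(e_n,n)$ lie in $H_\delta$. Let $J_n^\delta$ consist of the numbers $k(f_s(y{\restriction}\alpha))$, where $y\in D_\delta(e_n,n)$ is a sequence satisfying
$$y{\restriction}\alpha\in X_\alpha\setminus\{s\},\qquad |h_t(y{\restriction}\alpha)-s(\ell(t))|<2^{-n}\quad(t\in e_n).$$
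These finite sets are known at stage $\alpha$. For such $y$,
$$|f_s(y{\restriction}\alpha)|\le2^{-n}+2\sum_{s\restriction\xi\notin e_n}w_\alpha(\xi),$$
and this bound tends to $0$. Whenever almost all $J_n^\delta$ are nonempty, require $a^s$ to sweep the nonempty ones. Lemma 1 allows this together with the earlier requirement. Choose $g$ as in §3.1.

Given a closed $F$, let $\varphi(e,n)$ be a finite $2^{-n}$-net of $F$ for the coordinates in $e$, whenever $e\subseteq\Lambda$ is finite. Let $\varphi$ be empty on other arguments. Choose $M$ containing $\varphi$ and the enumeration, such that $\delta=M\cap\omega_1$ is as in (D). Then $M\cap H=H_\delta$. For every critical $s$, almost every $J_n^\delta$ meets $\operatorname{Sc}(F\cap M,s)$. So Lemma 5 applies, proving (2).

### 3.4. Part (3)

Let $V[G]$ be the extension by Cohen reals $\langle c_\xi:\xi<\kappa\rangle$, so that $\mathfrak c=\kappa$. Let $V^{(\xi)}$ be the extension by all of them except $c_\xi$. Take the weights from $V$, and put
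$$\Lambda=\{s\in\mathbb T^{<\omega_1}:s{\restriction}\alpha\notin V^{(\alpha)}\text{ for every limit }\alpha\le\ell(s)\}.$$
Each $s$ depends on countably many Cohen reals. A recursion of length $\kappa$ therefore gives an injection $j:\Lambda\to\kappa$ with $s\in V^{(j(s))}$. By Lemma 1, choose $a^s$ sweeping every infinite subset of $\omega$ in $V^{(j(s))}$.

Given $x\in\mathbb T^{\omega_1}$, take in $V$ a countable $N\prec H(\chi)$ containing a name for $x$, and put $\delta=N\cap\omega_1$. Then $x{\restriction}\delta\in V[G\cap N]\subseteq V^{(\delta)}$. So all points of $X$ have countable length.

Given a closed $F$, take such an $N$ containing names for $F$, $j$ and the data, and let $M=N[G]$. By the ccc, $M\cap\kappa=N\cap\kappa$, and both $F\cap M$ and $\langle a^t:t\in\Lambda\cap M\rangle$ lie in $V[G\cap N]$. If $s$ is critical, then $j(s)\notin N$, since $j\in M$ is injective. Consequently $\operatorname{Sc}(F\cap M,s)\in V^{(j(s))}$, and $a^s$ sweeps it. By Lemma 5, $X$ is HS and HL.

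Now suppose $F$ is non-scattered, and put $\alpha=\alpha(F)$. It suffices to show that $\pi_\alpha(F)\cap\Lambda$ is uncountable. Then one of its members lies outside $M$ and has a critical initial segment $s$, so $[s]\subseteq F$.

This is clear for successor $\alpha$. For limit $\alpha$, let $T$ be the countable set of proper initial segments of members of $\pi_\alpha(F)$. By compactness,
$$R:=\pi_\alpha(F)\cap L_\alpha=\{s\in\mathbb T^\alpha:s{\restriction}\xi\in T\text{ for all }\xi<\alpha\}.$$
This is an uncountable Borel set in the product topology. If $R\setminus V^{(\alpha)}$ were countable, $R$ would contain a Cantor set $P\subseteq V^{(\alpha)}$.

View $V[G]$ as $V^{(\alpha)}[c_\alpha]$. For some condition $p$ in the generic filter, the closed set $\{s:p\Vdash s\in\dot P\}$ of $V^{(\alpha)}$ is uncountable. It contains a Cantor set coded in $V^{(\alpha)}$. The reinterpretation of that Cantor set lies in $P$ and has points outside $V^{(\alpha)}$, a contradiction. Theorem A is proved. ∎

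### 3.5. CH + (D) is strictly weaker than ♦

Clearly ♦ implies CH + (D). For strictness, start with CH + ¬♦; by [HK1], the model of Theorem B will do. Add Hechler reals $d_\delta$ by a finite support iteration of length $\omega_1$. For infinite $\delta$, fix a ground-model bijection $b_\delta:\omega\to\delta$ and put
$$D_\delta(b_\delta(n))=\{b_\delta(k):k\le d_\delta(n)\}.$$
For any $\varphi$ in the extension and club many $\delta$, the restriction $\varphi{\restriction}\delta$ maps into $[\delta]^{<\omega}$ and appears before $d_\delta$ is added. Domination gives (D), and CH is preserved.

A ccc forcing cannot create ♦. The ground-model sets that are possible values of the $\delta$th guess form a countable family, and these families would form a $\diamondsuit^-$-sequence. By Kunen's theorem, $\diamondsuit^-$ is equivalent to ♦.

## 4. Destroying a weird HL space

Assume CH, and now let $X$ be any weird HL space. It is first countable and has at most $\aleph_1$ points and open sets. We force a strictly decreasing uncountable sequence of closed subsets of $X$.

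Forcing with subcontinua does this too, but such forcings cannot in general be iterated without adding reals [HK2]. Our conditions instead shrink countably many continua at once, keeping each away from the closure of the others.

### 4.1. Generic continua

Let $\mathbb K$ be the set of nondegenerate subcontinua of $X$, ordered by inclusion. Order its finite powers coordinatewise. A *Cantor scheme* is a system $\langle C_\sigma:\sigma\in2^{<\omega}\rangle$ in $\mathbb K$ in which $C_{\sigma^\frown0}$ and $C_{\sigma^\frown1}$ are disjoint subsets of $C_\sigma$. We use three facts.

- **(K1)** Every nonempty relatively open subset of a member of $\mathbb K$ contains a member of $\mathbb K$. This is boundary bumping, and we use it without comment.
- **(K2)** In every Cantor scheme, infinitely many branches have intersection in $\mathbb K$. Otherwise all branches through some node would give singletons, and these would form a Cantor set.
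- **(K3)** Every $C\in\mathbb K$ has a countable subset whose closure contains a member of $\mathbb K$. Take a countable dense-in-itself subset and use weirdness.

A *model* is a countable $N\prec H(\chi)$ containing the objects fixed so far. An element $q$ of a poset in $N$ is *generic over $N$* if, for every dense open $D\in N$, it lies below a member of $D\cap N$. The elements of $N$ above $q$ then form a filter.

A *tower* is a continuous increasing chain $\langle N_\xi:\xi\le\alpha\rangle$ of models, where $\alpha<\omega_1$ and $\langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}$ for $\xi<\alpha$. For each tower choose non-limit ordinals $0=\alpha_0\le\alpha_1\le\cdots\le\alpha$ with $N_\alpha=\bigcup_kN_{\alpha_k}$. We use the following reflection fact.

**(R)** If $q$ is generic over $N_\xi$ for $\gamma\le\xi\le\eta+1$, then some $s\ge q$ in $N_{\eta+1}$ is generic over $N_\xi$ for $\gamma\le\xi\le\eta$.

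Indeed, the conditions that have the latter property, or have no extension with it, form a dense open set in $N_{\eta+1}$.

**Lemma 6.** *If $q\in\mathbb K^m$, $m\ge0$, is generic over every model of a tower and $C\in\mathbb K\cap N_0$, then so is $q^\frown K$ for some $K\subseteq C$.*

*Proof.* Induct on $\alpha$. List the dense open subsets of $\mathbb K^{m+1}$ in $N_\alpha$ as $D_k\in N_{\alpha_k}$. Build a Cantor scheme below $C$ so that, for $\sigma\in2^k$:

- $C_\sigma\in N_{\alpha_k}$;
- $q^\frown C_\sigma$ is generic over $N_\xi$ for all $\xi<\alpha_k$;
- $q^\frown C_\sigma$ lies below a member of $D_k\cap N_{\alpha_k}$.

The last requirement can be met below any $C'\in\mathbb K\cap N_{\alpha_k}$, because $\{s:\exists K\subseteq C'\ (s^\frown K\in D_k)\}$ is dense open. To pass to the next level, split $C_\sigma$ inside $N_{\alpha_k}$. If $\alpha_{k+1}>\alpha_k$, use (R), the induction hypothesis and elementarity to shrink both parts inside $N_{\alpha_{k+1}}$, obtaining genericity for $\alpha_k\le\xi<\alpha_{k+1}$. Then meet $D_{k+1}$. Finally apply (K2). ∎

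Thus generic tuples exist below every tuple in a model. By (K3), if $q$ is generic over $N$ and $q\le s\in N$, then $q(j)\subseteq\overline{s(j)\cap N}$. With first countability this gives, for such $q$ and $s$:

**(G)** If an open set $W$ meets $q(j)$, there are $y\in s(j)\cap N$ and an open $U\in N$ with $y\in U\subseteq W$.

### 4.2. Splitting a continuum

Write $E(q)$ for the first coordinate of $q\in\mathbb K^m$. A *permission below $q^*$* is a relation $\Pi$, read "$q$ permits $U$", between tuples $q\le q^*$ and open sets, such that:

- it is preserved by decreasing $q$ or $U$;
- for every $q\le q^*$, some $q'\le q$ permits an open set meeting $E(q)$.

Permissions can be restricted to smaller tuples and padded with dummy coordinates. Put
$$A_\Pi(q)=X\setminus\bigcup\{U:\text{some }q'\le q\text{ permits }U\}.$$
This closed set grows as $q$ decreases, and it never contains $E(q)$.

**Lemma 7.** *The intersection of two permissions $\Pi,\Pi'$ below $q^*$ is a permission.*

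*Proof.* Given $q\le q^*$, take $q_1\le q$ generic over a model $N$ containing $q,\Pi,\Pi'$. Choose $q_2\le q_1$ with $E(q_2)\cap A_\Pi(q_1)=\varnothing$. Since $E(q_2)\not\subseteq A_{\Pi'}(q_2)$, the complement of $A_\Pi(q_1)\cup A_{\Pi'}(q_1)$ meets $E(q_1)$. By (G), it contains some $y\in E(q)\cap N$.

For each of the two permissions, some extension of $q_1$ permits a neighbourhood of $y$. By genericity, $q_1$ itself does. Intersect the two neighbourhoods. ∎

**Lemma 8.** *There are $m\ge1$, $q^*\in\mathbb K^m$, and closed sets $A(q)$ for $q\in Q:=\{q:q\le q^*\}$, with the following properties.*

(a) *$A(q)$ grows as $q$ decreases, and $E(q)\not\subseteq A(q)$.*

(b) *Let $q\in Q$ and $v\in\mathbb K^l$, and let $\Pi$ be a permission below $q^\frown v$. There are $q^0,q^1\le q$ with $E(q^0)\cap E(q^1)=\varnothing$, and $v'\le v$, such that for each $\varepsilon<2$, either $E(q^{1-\varepsilon})\subseteq A(q^\varepsilon)$, or $(q^\varepsilon)^\frown v'$ permits an open set containing $E(q^{1-\varepsilon})$.*

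*Proof.* Call a permission *symmetric* if there are two tuples, with disjoint first coordinates and otherwise equal, each permitting an open set containing the first coordinate of the other. If all permissions are symmetric, take $m=1$, any $q^*$, and $A(q)=\varnothing$.

Otherwise fix a nonsymmetric permission $\Pi^*$ below some $q^*$, and let $A=A_{\Pi^*}$. Given $q,v,\Pi$, Lemma 7 provides $(q^0)^\frown v'\le q^\frown v$ and an open $U$ meeting $E(q)$ that is permitted both by $(q^0)^\frown v'$ in $\Pi$ and by $q^0$ in $\Pi^*$. Choose $C\in\mathbb K$ inside $U\cap E(q)$. Shrink $C$ and $E(q^0)$ to be disjoint. Let $q^1$ be $q^0$ with its first coordinate replaced by $C$.

It remains to show $E(q^0)\subseteq A(q^1)$. If not, some $r^1\le q^1$ permits, in $\Pi^*$, an open $U'$ meeting $E(q^0)$. Replace the first coordinate of $r^1$ by a member of $\mathbb K$ inside $U'\cap E(q^0)$, obtaining $r^0\le q^0$. Then $r^0$ permits $U\supseteq E(r^1)$ and $r^1$ permits $U'\supseteq E(r^0)$. So $\Pi^*$ is symmetric, a contradiction. ∎

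Fix $m,Q,A$ as in the lemma, and identify $Q^n$ with a cone in $\mathbb K^{nm}$.

### 4.3. The forcing

An *$n$-constraint* is a pair $c=(\bar q,\bar W)$, where $\bar q\in Q^n$ and each $W_i$ is an open set meeting $E(q_i)$. We call $\bar q$ its *stem*. We say $c$ is below $\bar s$, or generic over $N$, if its stem is. It *extends* $(\bar s,\bar U)$ if $\bar q\le\bar s$ and $W_i\supseteq U_i$ for all $i$. It *tolerates $r\in Q$ at $i$* if
$$E(r)\subseteq W_i\quad\text{or}\quad E(r)\subseteq A(q_i).$$
Tolerance is preserved by extending $c$ and by decreasing $r$.

A *family* is a nonempty countable $S\subseteq Q$ such that each $E(r)$, $r\in S$, is disjoint from the closure of $\bigcup\{E(r'):r'\in S\setminus\{r\}\}$. Fix an open set $O(S,r)$ containing this union, with closure disjoint from $E(r)$. Write $S'\le S$ if each member of $S'$ is below a member of $S$.

The constraint $c$ *fits $S$ at $\bar r$* if the $r_i$ are distinct members of $S$, $\bar q\le\bar r$, and for each $i$, $c$ tolerates at $i$ every member of $S\setminus\{r_i\}$. There is at most one such $\bar r$.

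A *promise* is a decreasing sequence $Z=\langle Z_\alpha:\alpha<\omega_1\rangle$ of sets of $n$-constraints, for some $n\ge1$. Write $Z[\psi]$ for the promise obtained by retaining only the constraints with property $\psi$. Say that $Z$ is *dense below $\bar s$* if every $Z_\alpha$ has a member below every $\bar s'\le\bar s$.

Let $\operatorname{Dec}(Z)$ consist of the $\bar s$ such that either $Z$ is dense below $\bar s$, or some $Z_\alpha$ has no member below $\bar s$. This set is dense open. If $Z,\bar s\in N$ and the second alternative holds, it has a witness $\alpha\in N$.

**Lemma 9.** *If $Z$ is dense below $\bar s$ and $i<n$, there are $\bar s'\le\bar s$ and an open $U$ meeting $E(s_i)$ such that $Z[U\subseteq W_i]$ is dense below $\bar s'$.*

*Proof.* Take a model $N$ containing $Z$ and $\bar s$. By density there is $(\bar q,\bar W)\in Z_{N\cap\omega_1}$ that is below $\bar s$ and generic over $N$. By (G), choose an open $U\in N$, contained in $W_i$ and meeting $E(s_i)$. Choose $\bar s'\in\operatorname{Dec}(Z[U\subseteq W_i])\cap N$ with $\bar q\le\bar s'\le\bar s$. The constraint $(\bar q,\bar W)$ rules out the second alternative. ∎

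A *task* is a triple $(S,Z,\bar s)$ such that $\bar s\le\bar r$ for some distinct members $r_i$ of $S$, and $Z[\text{fits }S]$ is dense below $\bar s$. The task *uses* these $r_i$. The family $S$ *keeps* $Z$ if, for every finite subset of $S$, some task $(S,Z,\bar s)$ uses no member of that subset.

If a family $S'$ results from $S$ by replacing finitely many members with sets of elements below them, then $S'$ keeps every promise kept by $S$. To see this, use tasks avoiding the replaced members.

**Lemma 10.** *If $(S,Z,\bar s)$ is a task, some family $S'\le S$ keeps $Z$ and every promise kept by $S$.*

*Proof.* We first claim that if a promise $Y$ is dense below $\bar u$, there are $\bar u^0,\bar u^1\le\bar u$ with $E(u_i^0)\cap E(u_i^1)=\varnothing$ for all $i$, such that for each $\varepsilon<2$,
$$Y[\text{tolerates }u_i^{1-\varepsilon}\text{ at }i\text{ for all }i]\quad\text{is dense below }\bar u^\varepsilon.$$

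Start with $\bar u^0=\bar u^1=\bar u$ and $Y^0=Y^1=Y$. Treat the indices in turn, keeping $Y^\varepsilon$ dense below $\bar u^\varepsilon$. At step $i$ the tuples agree at all indices $\ge i$. Let $q$ be their common $i$th entry. Let $v$ list the other entries of both tuples, listing the shared entries once.

Each tuple below $q^\frown v$ determines a tuple below $\bar u^\varepsilon$. Let it permit $U$ in $\Pi^\varepsilon$ if $Y^\varepsilon[U\subseteq W_i]$ is dense below the tuple so determined. By Lemma 9, $\Pi^\varepsilon$ is a permission. Apply Lemma 8 to $\Pi^0\cap\Pi^1$. Replace $\bar u^\varepsilon$ by the tuple determined by $(q^\varepsilon)^\frown v'$, and replace $Y^\varepsilon$ by $Y^\varepsilon[\text{tolerates }q^{1-\varepsilon}\text{ at }i]$. Either alternative in Lemma 8 preserves density. This proves the claim.

Now put $Y^{(0)}=Z[\text{fits }S]$ and $\bar s^0=\bar s$. Recursively apply the claim to $Y^{(k)}$ to split $\bar s^k$ into $\bar t^k$ and $\bar s^{k+1}$, and put
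$$Y^{(k+1)}=Y^{(k)}[\text{tolerates }t_i^k\text{ at }i\text{ for all }i].$$
Replace each $r_i$ used by the task with $\{t_i^k:k<\omega\}$. Since $t_i^j\le s_i^{k+1}$ for all $j>k$, the result $S'$ is a family. Every constraint from $Y^{(k)}$ that is below $\bar t^k$ and tolerates each $s_i^{k+1}$ at $i$ fits $S'$. Hence every $(S',Z,\bar t^k)$ is a task, and $S'$ keeps $Z$. It keeps the old promises by the remark before the lemma. ∎

Let $\mathbb P=\mathbb P_X$ consist of the pairs $p=(S_p,\Phi_p)$, where $S_p$ is a family and $\Phi_p$ is a nonempty countable set of promises kept by $S_p$. Order it by
$$p'\le p\iff S_{p'}\le S_p\text{ and }\Phi_{p'}\supseteq\Phi_p.$$
It is nonempty: apply Lemma 10 to $\{q^*\}$ and the constant promise consisting of all 1-constraints. We suppress a formal largest element.

There are at most $\aleph_1$ constraints and families. Fix an $\omega_1$-enumeration of them. Tag the conditions with all the fixed objects, including this enumeration, so that these are definable from $\mathbb P$.

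### 4.4. Meeting dense sets and taking limits

A *guide over $N$* is a set $\Gamma\subseteq N$ of $n$-constraints such that any two members have a common extension in $\Gamma$, and the stems meet every dense open subset of $Q^n$ in $N$. It *fits* a family if one of its members does. Fitting $p$ means fitting $S_p$.

If $c$ is generic over $N$, then (G) shows that
$$\Gamma_N(c)=\{d\in N:c\text{ extends }d\}$$
is a guide. If this guide fits $S$, then so does $c$.

**Lemma 11.** *If a guide $\Gamma$ over $N$ fits $p\in\mathbb P\cap N$, and $D\in N$ is dense in $\mathbb P$, then $\Gamma$ fits some $p'\le p$ in $D\cap N$.*

*Proof.* This is trivial for $n=0$. Suppose it fails for some $n\ge1$. In $N$, list as $\langle S_\beta:\beta<\omega_1\rangle$ the families of the conditions in $D$ below $p$. Let $Z_\alpha$ consist of the $n$-constraints that fit $S_p$ but fit no $S_\beta$ with $\beta<\alpha$. Then $Z\in N$.

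Choose $(\bar s,\bar U)\in\Gamma$ fitting $S_p$, with $\bar s\in\operatorname{Dec}(Z)$. By our supposition and elementarity, it belongs to $Z_\alpha$ for every $\alpha\in N\cap\omega_1$. So $Z$ is dense below $\bar s$, and $(S_p,Z,\bar s)$ is a task.

By Lemma 10 and the density of $D$, some $p'\le p$ in $D$ has $Z\in\Phi_{p'}$. Write $S_{p'}=S_\beta$. Since this family keeps $Z$, some member of $Z_{\beta+1}$ fits it. This contradicts the definition of $Z$. ∎

An *anchor* is a pair $(c,\bar t)$, where $c=(\bar q,\bar W)$ is a constraint, $\bar t\le\bar q$, and
$$E(t_i)\cap\bigl(\overline{W_i}\cup A(q_i)\bigr)=\varnothing\quad\text{for all }i.$$
A family *realizes* the anchor if it contains the $t_i$ as distinct members and, for each $i$, $c$ tolerates at $i$ every member other than $t_i$.

**Lemma 12.** *Let $\tau=(S,Z,\bar s)$ be a task using $\bar r$, and let $\bar q\le\bar s$. There is an anchor $(c,\bar t)$ with stem $\bar q$ such that:*

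(a) *if $\tau\in N$ and $\bar q$ is generic over $N$, then $\Gamma_N(c)$ fits $S$ at $\bar r$;*

(b) *if $S'\le S$ realizes the anchor, then $(S',Z,\bar t)$ is a task.*

We call such an anchor a *certificate* for $\tau$.

*Proof.* Apply Lemma 9 repeatedly to get $\bar t\le\bar q$ and open sets $U_i$ meeting $E(q_i)$ such that
$$Y=Z[\text{fits }S,\text{ and }U_i\subseteq W_i\text{ for all }i]$$
is dense below $\bar t$. Pick $y_i\in U_i\cap E(q_i)$. By Lemma 8(a), shrink $t_i$ so that $E(t_i)$ misses $\{y_i\}\cup A(q_i)$. Then shrink $U_i$ around $y_i$ so that its closure misses $E(t_i)$. Put
$$c=(\bar q,\langle U_i\cup O(S,r_i)\rangle_i).$$

For (a), use (G) to choose open $U_i'\in N$, contained in $U_i$ and meeting $E(r_i)$. The constraint $(\bar r,\langle U_i'\cup O(S,r_i)\rangle_i)$ belongs to $\Gamma_N(c)$ and fits $S$.

For (b), let $d$ be a constraint from $Y$ below $\bar t$, and let $r'\in S'\setminus\{t_i\}$. If $r'$ is below a member of $S$ other than $r_i$, then $d$ tolerates it at $i$, because $d$ fits $S$. Otherwise $E(r')$ misses $O(S,r_i)$, so it lies in $U_i$ or in $A(q_i)$. Again $d$ tolerates it at $i$. Thus $d$ fits $S'$. ∎

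**Lemma 13.** *Let $S_0\ge S_1\ge\cdots$ be families. Let $(c_j,\bar t^j)$, $j<\omega$, be anchors, not all empty, such that each concatenation $c_0{}^\frown\cdots{}^\frown c_j$ fits $S_k$ for all large $k$. Then the entries of the $\bar t^j$ form a family $S^*$ that lies below every $S_k$ and realizes every anchor. It keeps $Z$ whenever infinitely many of the anchors are certificates for tasks of the form $(S_k,Z,\bar s)$.*

*Proof.* Clearly $S^*\le S_k$ for all $k$. Any two entries in different positions lie below distinct members of some $S_k$ fitted by both constraints. So their continua are disjoint, and each entry is tolerated at the position of the other. By the definition of an anchor, $S^*$ is a family. The last assertion follows from Lemma 12(b), since the resulting tasks use pairwise disjoint tuples. ∎

**Proposition 14.** *Let $\langle N_\xi:\xi\le\alpha\rangle$ be a tower and $p\in\mathbb P\cap N_0$. Let $(c,\bar t)$ be an anchor such that $c$ is generic over every $N_\xi$ and $\Gamma_{N_0}(c)$ fits $p$. Then some $p^*\le p$ is generic over every $N_\xi$, and $S_{p^*}$ realizes the anchor.*

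Taking the empty anchor shows that $\mathbb P$ is $\alpha$-proper for every $\alpha<\omega_1$ and adds no countable sequences of ground-model elements.

*Proof.* Induct on $\alpha$. We first show how to move up the tower.

*Claim.* Let $\gamma\le\eta<\alpha$. Suppose $d=(\bar q,\bar W)$ is generic over $N_\xi$ for $\gamma\le\xi\le\eta+1$, and $\Gamma_{N_\gamma}(d)$ fits $p'\in N_\gamma$. Then $\Gamma_{N_{\eta+1}}(d)$ fits some $p''\le p'$ in $N_{\eta+1}$ that is generic over $N_\xi$ for $\gamma\le\xi\le\eta$.

Write $N=N_{\eta+1}$. Let $(\bar v,\bar V)\in\Gamma_{N_\gamma}(d)$ fit $S=S_{p'}$ at $\bar r$. Make the following choices in $N$.

- By (R), choose $\bar s$ with $\bar q\le\bar s\le\bar v$, generic over $N_\xi$ for $\gamma\le\xi\le\eta$.
- By (G), choose $y_i\in W_i\cap E(s_i)$.
- By genericity and Lemma 8(a), choose $\bar u$ with $\bar q\le\bar u\le\bar s$ such that $E(u_i)$ misses $\{y_i\}\cup A(s_i)$.
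- Choose open $U_i$ with $y_i\in U_i\subseteq W_i$ and $\overline{U_i}\cap E(u_i)=\varnothing$.
- By (G), choose open $U_i'\subseteq W_i$ meeting $E(u_i)$.

Put $d'=(\bar s,\langle U_i\cup O(S,r_i)\rangle_i)$. Then $(d',\bar u)\in N$ is an anchor, and $\Gamma_{N_\gamma}(d')$ fits $p'$, as in Lemma 12(a). The induction hypothesis and elementarity give $p''\le p'$ in $N$ with the required genericity, whose family realizes this anchor. The two cases in the proof of Lemma 12(b) show that
$$(\bar u,\langle V_i\cup U_i\cup U_i'\rangle_i)\in\Gamma_N(d)$$
fits $p''$. This proves the claim.

List the dense open subsets of $\mathbb P$ in $N_\alpha$ as $D_k\in N_{\alpha_k}$. We build $p=p_0\ge p_1\ge\cdots$ and a growing finite list of anchors, beginning with $(c,\bar t)$. Let $c^k$ be the concatenation of the constraints listed before step $k$. We maintain the following:

- $p_k\in N_{\alpha_k}$ is generic over $N_\xi$ for all $\xi<\alpha_k$;
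- $c^k$ is generic over $N_\xi$ for $\alpha_k\le\xi\le\alpha$;
- $\Gamma_{N_{\alpha_k}}(c^k)$ fits $p_k$.

At step $k$ take $Z\in\Phi_{p_k}$, arranging that every promise that ever appears is taken infinitely often. Choose in $N_{\alpha_k}$ a task $(S_{p_k},Z,\bar s)$ using none of the members at which $c^k$ fits. By Lemma 6, choose $\bar q\le\bar s$ whose concatenation with the stem of $c^k$ is generic over $N_\xi$ for $\alpha_k\le\xi\le\alpha$. Append a certificate with stem $\bar q$. By Lemma 12(a), $\Gamma_{N_{\alpha_k}}(c^{k+1})$ fits $p_k$.

Use Lemma 11 to extend $p_k$ into $D_k\cap N_{\alpha_k}$, preserving this fit. If $\alpha_{k+1}>\alpha_k$, apply the claim as well. This gives $p_{k+1}$.

Lemma 13 now supplies a lower bound $p^*=(S^*,\bigcup_k\Phi_{p_k})$ with the required properties. ∎

**Proposition 15.** *$\mathbb P$ forces that $X$, with the topology generated by its old open sets, is not HL.*

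*Proof.* Put $F_p=\overline{\bigcup_{r\in S_p}E(r)}$. These sets decrease with $p$. Replacing one $E(r)$ by a proper nondegenerate subcontinuum preserves all promises and strictly decreases $F_p$. So, for a generic filter $G$, the collection $\{F_p:p\in G\}$ has no least member.

If $X$ were HL in $V[G]$, the intersection of this collection would equal $\bigcap_kF_{p_k}$ for some $p_k\in G$. The sequence $(p_k)$ lies in $V$. By Proposition 14, the conditions that, for every $k$, either extend $p_k$ or are incompatible with it are dense. Hence some $p\in G$ extends all $p_k$. Then $F_p$ is a least member, a contradiction. ∎

## 5. Iteration and proof of Theorem B

We use two theorems of Shelah; see [S, Chapters V and VIII] and [A, §5].

For a countable transitive model $M$, a poset $P\in M$ and $p\in P$, let $\operatorname{Gen}(M,P,p)$ be the set of $M$-generic filters containing $p$. A *countably complete system* $\mathbb D$ assigns to each such triple a nonempty collection of subsets of $\operatorname{Gen}(M,P,p)$, any countably many of which have nonempty intersection.

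A poset is *$\mathbb D$-complete* if the following holds for large $\chi$. Whenever $(M,P,p)$ is the transitive collapse of a countable elementary submodel of $H(\chi)$, together with the poset and a condition in that submodel, some member of $\mathbb D(M,P,p)$ consists entirely of filters whose preimages have lower bounds.

**(I)** *A countable support iteration adds no reals if its iterands are $\alpha$-proper for all $\alpha<\omega_1$ and are $\mathbb D$-complete for a countably complete system $\mathbb D$ in the ground model.*

**(II)** *Under CH, a countable support iteration of length at most $\omega_2$ of proper posets with the $\aleph_2$-properness isomorphism condition (p.i.c.) is $\aleph_2$-cc.*

We shall verify the following property, which implies the p.i.c. Whenever $h:N_0\to N_1$ is an isomorphism of models with $h(\mathbb P)=\mathbb P$, and $p\in\mathbb P\cap N_0$, there is an $N_0$-generic filter $G\subseteq\mathbb P\cap N_0$ containing $p$ such that $G\cup h[G]$ has a lower bound.

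**Proposition 16.** *Assume CH. There is a countably complete system $\mathbb D$ such that, in every forcing extension with no new reals, every $\mathbb P_X$ is $\mathbb D$-complete and has the p.i.c.*

*Proof.* Let $(M,P)$ be the collapse of $(N,\mathbb P_X)$. Interpret continua, constraints, tasks and fitting in $M$. Lemma 11 transfers to guides over $M$.

*Frames.* A *frame* is a countable collection of Cantor schemes in $\mathbb K^M$ such that each member of $\mathbb K^M$ contains the root of a scheme, and any finitely many distinct branches generate an $M$-generic filter on the corresponding power of $\mathbb K^M$.

Frames exist by fusion. At stage $k$, start a scheme below the $k$th continuum and split all current leaves. Then shrink the finitely many leaves so that every injective tuple of them belongs to each of the first $k$ dense open sets having its arity. Fix a frame depending only on $(M,P)$.

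An $n$-guide is *based on* a tuple of $nm$ distinct branches if its stems generate the same filter on $Q^n$ as those branches. A finite product of guides based on disjoint sets of branches is again a guide.

*Oracles.* An *oracle* assigns to every task $\tau=(S,Z,\bar s)$ of $M$ a sequence of guides, based on pairwise disjoint sets of branches, each fitting $S$ at the members used by $\tau$.

A generic filter *obeys* the oracle if it is generated by a decreasing sequence $(p_k)$ for which there are guides $\Gamma_j$, $j<\omega$, such that:

- each $\Gamma_j$ is assigned by the oracle to a task of the form $(S_{p_k},Z,\bar s)$;
- every $Z\in\bigcup_k\Phi_{p_k}$ occurs for infinitely many $j$;
- each product $\Gamma_0\times\cdots\times\Gamma_j$ fits $p_k$ for all large $k$.

Given $p$ and countably many oracles, some generic filter containing $p$ obeys them all. To build it, maintain a finite product of guides fitting the current condition. At each step consider one oracle and one current promise, arranging that each such pair is considered infinitely often. Choose a task for that promise using none of the members at which the current product fits. Among the guides the oracle assigns to this task, choose one that avoids the finitely many branches already used, and adjoin it. Then meet the next dense set by Lemma 11.

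Let $\mathbb D(M,P,p)$ consist of the sets
$$\{G\in\operatorname{Gen}(M,P,p):G\text{ obeys }u\},\qquad u\text{ an oracle}.$$
Make this definition, and choose the frames, in the ground model for all triples. Where it does not make sense, or does not give a nonempty countably complete collection, use $\{\operatorname{Gen}(M,P,p)\}$. Frames, oracles and obedience involve only hereditarily countable objects, so they are unchanged in extensions with no new reals.

*An oracle giving lower bounds.* Work in such an extension, and let $(M,P)$ be the collapse of $(N,\mathbb P_X)$. Pull the frame back to $N$. For each task $(S,Z,\bar s)\in N$, (K2) supplies infinitely many disjoint tuples of distinct branches below $\bar s$, all with nondegenerate intersections. Each tuple of intersections is a $\bar q\le\bar s$ generic over $N$.

Choose a certificate $(c,\bar t)$ with stem $\bar q$. The guide $\Gamma_N(c)$ is based on the chosen branches. By Lemma 12(a), the collapses of these guides form an oracle $u_N$. If $G$ obeys $u_N$, apply Lemma 13 to the corresponding certificates. This gives a lower bound for the preimage of $G$. Hence $\mathbb P_X$ is $\mathbb D$-complete.

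*The p.i.c.* Let $h:N_0\to N_1$ fix $\mathbb P_X$. Both models have the same collapse $(M,P)$. The map $h$ fixes the countable ordinals of $N_0$ and our enumeration, so it fixes every constraint and every family in $N_0$.

Run the construction above for the two oracles $u_{N_0}$ and $u_{N_1}$. The resulting sequence pulls back to conditions $p_k\in N_0$ and $h(p_k)\in N_1$ with the same families. Apply Lemma 13 to all the certificates chosen from both oracles. The resulting family keeps every promise in every $\Phi_{p_k}\cup\Phi_{h(p_k)}$. Together with these promises, it is a common lower bound of all $p_k$ and $h(p_k)$. ∎

**Proof of Theorem B.** Start with GCH. Iterate with countable support for $\omega_2$ steps, using posets $\mathbb P_X$ for weird HL spaces $X\subseteq[0,1]^{\omega_1}$, or the trivial poset.

By induction, Propositions 14 and 16 together with (I) and (II) show that the iteration is proper, adds no reals, and is $\aleph_2$-cc. Each iterand has size at most $2^{\aleph_1}$. The usual counting of names therefore gives $2^{\aleph_1}=\aleph_2$ throughout. Arrange the bookkeeping so that every subset of $[0,1]^{\omega_1}$ of size $\aleph_1$ in the final model is considered at a stage by which it has appeared. If it is then weird and HL, force with its poset.

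CH holds in the final model. Suppose that model contains a weird HL space $X$. It has size $\aleph_1$ and weight at most $\aleph_1$, so we may assume that $X\subseteq[0,1]^{\omega_1}$ and that it is considered at some stage $\beta$.

The basic open sets of the cube have the same codes at all stages. At stage $\beta$ the space $X$ is already weird and HL, because each of the following would persist to the final model:

- a basic open cover with no finite subcover;
- a right-separated $\omega_1$-sequence;
- a well-ordering of $X$ with open initial segments;
- a zero-dimensional perfect subset.

So we force with $\mathbb P_X$ at stage $\beta$. By Proposition 15, this adds a right-separated $\omega_1$-sequence in $X$. That sequence persists, contradicting that $X$ is HL in the final model. ∎
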